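\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}_3}

\begin{document}
\title{Critical graphs in the cylinder with two distant short rings: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lidick\'y proved that a tame critical graph in the cylinder, with precolored rings of length at most four that are far apart, is a framed patched Thomas-Walls graph or a near $3,3$-quadrangulation. Their proof is a reduction to a theorem on chains that takes up a separate paper. We give one shorter argument that replaces both the chain theorem and the reduction. It rests on collapsing $4$-faces and on a $\Z$-version of the Kostochka--Yancey bound.
\end{abstract}

\section{Introduction}

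Triangle-free planar graphs are $3$-colorable by Gr\"otzsch's theorem~\cite{gr}. On other surfaces there are obstructions, but Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} showed that these are close to quadrangulations unless they have many non-contractible $4$-cycles. A construction of Thomas and Walls~\cite{tw} shows that the exception is necessary. This leads to the study of graphs drawn between two precolored cycles of length at most four.

Dvo\v{r}\'ak and Lidick\'y~\cite{dl2} settled the case that the two cycles are far apart. They deduced that in a triangle-free planar graph, every precoloring of sufficiently distant vertices extends to a $3$-coloring. To state their theorem, we recall their terminology.

The \emph{cylinder} is the sphere with two holes. For a graph drawn in it, the holes lie in different faces, each bounded by a cycle called a \emph{ring}. The other faces are \emph{inner}. The rings may intersect or coincide. The graph is \emph{critical} if it is not just the union of its rings, and for each proper subgraph containing the rings, strictly more $3$-colorings of the rings extend. It is \emph{tame} if its triangles are non-contractible and pairwise vertex-disjoint.

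The \emph{reduced Thomas-Walls graph} $T'_n$ consists of the $4$-cycles $Q_i=p_{i-1}p_ia_ib_i$ for $1\le i\le n$ and the edges $b_ia_{i+1}$ for $1\le i<n$. Its rings are $Q_1$ and $Q_n$, and its \emph{interface pairs} are $p_0a_1$ and $p_nb_n$. Adding these two pairs as edges gives the \emph{Thomas-Walls graph} $T_n$.

A \emph{patch} is a disk tiled by $4$-faces and bounded by a chordless $6$-cycle. In \emph{patching}, one chooses an independent set of vertices of degree three and replaces each of them, with neighbors $x,y,z$, by a patch bounded by $xaybzc$, where $a,b,c$ are new. Patching $T'_n$ gives a \emph{patched Thomas-Walls graph}. In \emph{framing}, for each ring $xyzw$ with interface pair $xz$ one adds a new ring $xy'zw'$, where $y'$ is $y$ or a new vertex, and $w'$ is $w$ or a new vertex.

A \emph{$3,3$-quadrangulation} has two rings of length three and inner faces of length four. Subdividing at most one edge in each ring gives a \emph{near $3,3$-quadrangulation}.

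\begin{theorem}[Dvo\v{r}\'ak and Lidick\'y~\cite{dl2}]\label{main}
For some constant $D$, every tame critical graph in the cylinder whose rings have length at most four and are at distance at least $D$ is
\begin{itemize}
\item a patched Thomas-Walls graph framed on its interface pairs, or
\item a near $3,3$-quadrangulation.
\end{itemize}
\end{theorem}

The proof in~\cite{dl2} repeatedly identifies vertices to create new non-contractible $(\le\!4)$-cycles, while controlling the distance, the tameness and the faces. It then applies the chain theorem, the main result of~\cite{dl1}, which gives the same two outcomes for graphs with many such cycles.

We use no result proved in these two papers, so our proof should be compared with the two together. It needs no list of small graphs, and its inductions keep track of neither distance nor tameness. Besides classical facts on extending a coloring of one short cycle, we quote two theorems. One is the bound on faces from~\cite{dkt}, which is also used in~\cite{dl2}. The other is the description of planar $4$-critical graphs with four triangles~\cite{four}, where patching originates.

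Sections~\ref{s-collapse} and~\ref{s-sparse} set up one induction scheme: collapse a $4$-face if there is one, and otherwise color the graph because it is sparse. This scheme comes from~\cite{ky,bkly}. We apply it to rings of length three in Section~\ref{s-three} and of length four in Section~\ref{s-four}. Section~\ref{s-far} treats a long stretch without non-contractible $(\le\!4)$-cycles by a shortest-path argument, and completes the proof.

\section{Collapsing a face}\label{s-collapse}

A \emph{coloring} is a proper coloring by the elements of $\Z$. We first state three of the quoted results.

\begin{theorem}[Aksenov~\cite{aks}]\label{aks}
Let $f$ be a face of a plane graph bounded by a cycle of length at most four. If some point is separated from $f$ by every triangle, then each coloring of the boundary of $f$ extends to the graph.
\end{theorem}

\begin{theorem}[\cite{gt} for $\ell\le6$; \cite{abg,dl8} for $\ell=7$]\label{disk}
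Let a triangle-free graph in the disk be critical with respect to its boundary cycle, of length $\ell\le7$. Then $\ell\ge6$, exactly $\ell-6$ faces in the disk have length five, and the others have length four. A coloring of the boundary of a patch fails to extend exactly when every two opposite vertices have the same color.
\end{theorem}

An edge lying in two triangles is a \emph{diamond edge}. \emph{Havel's quasi-edge} between $u$ and $v$ consists of disjoint triangles $abx$, $cdy$ and the edges $xy,ua,uc,vb,vd$.

\begin{theorem}[{\cite[Theorems 1, 4 and 5]{four}}]\label{fourtri}
A $4$-critical plane graph $W$ has at least four triangles. If it has exactly four, then it arises by patching from a plane graph $W_0$ with faces of lengths three and five, where $W_0$ is a Thomas-Walls graph with at most two diamond edges replaced by Havel's quasi-edges.
\end{theorem}

Triangles of a $4$-critical plane graph bound faces, so each edge lies in at most two. Patching preserves the lengths of the old faces, adds only $4$-faces, and creates no diamond edge. A quasi-edge has no diamond edge, and the ends of a diamond edge of $W_0$ have degree three. So if $W$ has exactly four triangles, its faces have length at most five, and the following hold.
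\begin{itemize}
\item[(W1)] If $e,e'$ are disjoint diamond edges of $W$, then $W-e-e'$ is a patched Thomas-Walls graph with interface pairs $e,e'$.
\item[(W2)] If an end of a diamond edge of $W$ lies in a third triangle, then $W_0=K_4$, and all non-triangular faces of $W$ have length four.
\end{itemize}

A \emph{piece} is a simple graph in the cylinder with no contractible triangle and with rings of length at most four, denoted by $K$ and $L$ unless stated otherwise. Its rings are induced cycles, and by Theorem~\ref{aks}, \emph{every coloring of one ring extends to the piece}. A pair of colorings of $K$ and $L$ is \emph{realizable} if they have a common extension.

A piece is \emph{reduced} if it is critical or equal to $K\cup L$. Every piece contains a reduced one with the same rings and realizable pairs. A \emph{short cycle} is a non-contractible cycle of length at most four. The part of a reduced piece between two non-crossing short cycles is again reduced.

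\begin{lemma}\label{basic}
A critical piece is connected. In a reduced piece, vertices off the rings have degree at least three. Moreover, if a closed walk of length $\ell\le7$ bounds an open disk that is not a face, then $\ell\ge6$, and the disk contains $\ell-6$ faces of length five and otherwise only $4$-faces.
\end{lemma}
\begin{proof}
Components can be colored independently, and a vertex of degree at most two can be colored last. For the last claim, cut the disk out along the walk. The graph in it is triangle-free and critical, so Theorem~\ref{disk} applies.
\end{proof}

Let $f=w_1w_2w_3w_4$ be an inner face of a reduced piece $G$. Its diagonal $w_1w_3$ is \emph{free} if $w_1,w_3$ are non-adjacent and have no common neighbor besides $w_2,w_4$. They then do not lie on the same ring. To \emph{collapse} this diagonal, identify $w_1$ with $w_3$ inside $f$, and merge the two pairs of parallel edges into two edges, the \emph{seams}. The faces of the resulting graph $G'$ are those of $G$ except $f$, and each coloring of $G'$ gives a coloring of $G$. As in~\cite{dkt}, we follow faces back through the collapse.

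\begin{lemma}\label{collapse}
Some diagonal of $f$ is free. Collapsing any free diagonal gives a piece $G'$ with the following properties.
\begin{itemize}
\item[(a)] Let $\Delta$ be an open disk bounded by a cycle of $G'$ of length $\ell\le5$. Either $\Delta$ is a single face, or it contains exactly one seam and corresponds in $G$ to a non-facial disk with boundary of length $\ell+2$.
\item[(b)] Suppose $G'$ has a subgraph containing the rings whose inner faces are $4$-faces and $j$ $5$-faces. Then the inner faces of $G$ are $4$-faces and $j$ $5$-faces.
\end{itemize}
\end{lemma}
\begin{proof}
If neither diagonal is free, then by planarity some vertex is adjacent to all of $w_1,\dots,w_4$. One of the four resulting triangles is contractible, a contradiction. A contractible triangle of $G'$ would give a $5$-cycle of $G$ bounding a disk that contains $f$, contrary to Lemma~\ref{basic}. So $G'$ is a piece.

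If $\Delta$ contains no seam or both, it corresponds to a disk of $G$ with boundary of length $\ell$, which must be a face. Suppose it contains only the seam ending in $w_2$. Its boundary has no chord, so $w_2\in\Delta$. Thus $w_2$ is not on a ring and has degree at least three in $G$. Undoing the collapse inserts $w_1w_2w_3$ into the boundary of $\Delta$, and a third edge at $w_2$ enters the disk. This proves (a). For (b), apply (a) and Lemma~\ref{basic} to each inner face of the subgraph.
\end{proof}

\section{Coloring sparse graphs}\label{s-sparse}

In a \emph{labeled graph}, loops and parallel edges are allowed, and each edge $uv$ forbids one specified value of $\varphi(v)-\varphi(u)$. A coloring is a map $\varphi$ to $\Z$ that avoids the forbidden values. Ordinary graphs have all labels zero. Adding a constant to a coloring gives a coloring.

We may \emph{merge} two vertices with a prescribed color difference, by identifying them and adjusting the labels. To \emph{contract} a colored subgraph, merge its vertices with the differences given by the coloring and delete its edges. A coloring of the result gives a coloring of the original graph that agrees with the prescribed one up to an additive constant.

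The \emph{potential} of a vertex set $R$ is $\rho(R)=5|R|-3e(R)$, where $e(R)$ counts the edges with both ends in $R$. For ordinary graphs the next theorem is due to Kostochka and Yancey~\cite{ky}, and we adapt their proof. For planar labeled graphs it is dual to a result of Dvo\v{r}\'ak and Mohar~\cite{dm}.

\begin{theorem}\label{sparse}
A labeled graph in which every non-empty vertex set has potential at least three has a coloring.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a counterexample with smallest vertex set $V$. It is loopless and $2$-connected, with minimum degree at least three. Consider $R\subsetneq V$ with $|R|\ge2$, and a coloring $\varphi_1$ of $\Gamma[R]$. If $\rho(R)\le5$, contracting $R$ lowers no potential, and so $\Gamma$ is colorable. Hence $\rho(R)\ge6$. In particular, $\Gamma$ is simple.

We claim that $\rho(R)=6$ only if $R$ is a triangle. Suppose $\rho(R)=6$ and $|R|\ge4$. Choose distinct $a,b\in R$ with neighbors outside $R$. Add to $\Gamma[R]$ an edge $ab$ forbidding $\varphi_1(b)-\varphi_1(a)$. Potentials stay at least three, so this graph has a coloring $\varphi_2$. Write $\varphi_1=\mu+\nu$ and $\varphi_2=\mu-\nu$; then $\nu(a)\ne\nu(b)$.

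Replace $R$ by an ordinary triangle $X$ with vertex set $\Z$. Move each edge leaving $R$ at $v$ to the vertex $\nu(v)$, and adjust its label by $\mu(v)$. Every coloring of $X$ has the form $i\mapsto\pm i+t$, and corresponds to the coloring $\mu\pm\nu+t$ of $R$. So the new graph is not colorable, and it has a non-empty set $U$ with $\rho(U)\le2$, necessarily meeting $X$. In $\Gamma$,
\[\rho((U\setminus X)\cup R)\le\rho(U)-\rho(U\cap X)+6\le3.\]
Equality must hold throughout. Hence $|U\cap X|=1$, $(U\setminus X)\cup R=V$, and every edge leaving $R$ was moved to $U\cap X$. This contradicts $\nu(a)\neq\nu(b)$ and proves the claim.

Suppose a vertex $x$ has neighbors $y,z,w$, where $x,y,z$ have degree three. Delete $x$ and $y$, and merge $z$ with $w$ so that they forbid the same color at $x$. A coloring of the result would extend to $y$ and then to $x$. So the result has a non-empty set of potential at most two. Its preimage together with $x$ has potential at most six and omits $y$, so it is the triangle $xzw$. Symmetrically, $xyw$ is a triangle. Then $\rho(\{x,y,z,w\})\le5$, which forces $\Gamma=K_4$ and $\rho(V)=2$, a contradiction.

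Thus each vertex of degree three has at least two neighbors of larger degree. Give each vertex charge equal to its degree, and let each vertex of degree at least four send $1/6$ along every edge. All final charges are at least $10/3$, so $\rho(V)\le0$, a contradiction.
\end{proof}

Contracting a ring of length three or four lowers the potential of the sets containing it by one or three, respectively. A tree on $n$ vertices has potential $2n+3$. By Euler's formula, a connected plane graph with a cycle has potential $10+\sum_f(|f|-5)$.

Now let $G$ be a reduced piece with no inner $4$-face. By Lemma~\ref{basic}, when this formula is applied to a subgraph of $G$, only faces containing holes give negative terms. So non-empty sets have potential at least five, and we also get the following.
\begin{itemize}
\item[(E1)] If $|R|\ge2$, then $\rho(R)\ge6$. If $R$ contains a ring of length four, then $\rho(R)\ge7$.
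\item[(E2)] If $G$ is triangle-free and $R$ contains a ring, then $\rho(R)\ge8$. If equality holds and $R$ contains both rings, then all inner faces of $G[R]$ are $5$-faces.
\end{itemize}

\section{Graphs with a ring of length three}\label{s-three}

For a coloring $\varphi$ and a directed edge $uv$, let $\delta(uv)\in\{1,-1\}$ be congruent to $\varphi(v)-\varphi(u)$ modulo three. Extend $\delta$ additively to walks. It is $0$ on $4$-cycles and $\pm3$ on cycles of length three or five. The \emph{sign} of $\varphi$ on a non-contractible triangle is the sign of $\delta$ on it, taken in a fixed direction around the cylinder. Two colorings of the triangle have the same sign exactly when they differ by a constant.

\begin{lemma}\label{sign}
Let $G$ be a piece with $|L|=3$, and let $\alpha$ be a coloring of $K$. If all extensions of $\alpha$ have the same sign on $L$, then $G$ contains a near $3,3$-quadrangulation with rings $K$ and $L$.
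\end{lemma}
\begin{proof}
We may assume $G$ is reduced. We first show by induction that its inner faces are $4$-faces and at most one $5$-face. If there is an inner $4$-face, collapse it, pass to a reduced subgraph, and use Lemma~\ref{collapse}(b).

Suppose there is none. If the rings share at most one vertex, contract $K$ according to $\alpha$, and $L$ according to a coloring of the excluded sign. By (E1), Theorem~\ref{sparse} applies, a contradiction. So the rings share at least two vertices. The inner faces of $K\cup L$ have length at least four and total length at most seven. Hence the rings share an edge, and there is at most one such face, of length at most five. It is a face of $G$ by Lemma~\ref{basic}. This completes the induction.

By parity, a $5$-face $g$ exists exactly when $|K|=4$. In that case we must show that $g$ contains two consecutive edges of $K$. Take an extension of $\alpha$, and orient the dual graph according to $\delta$. The $4$-faces and the hole of $K$ have equal in-degree and out-degree. Up to reversing all arcs, the hole $h$ of $L$ has out-degree three, and $g$ has net inflow three.

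Suppose there are three arc-disjoint paths from $h$ to $g$ that avoid the hole of $K$. After reversing them, all net flows are still divisible by three, so the new orientation comes from a coloring. Up to a constant, this coloring extends $\alpha$, and it has the other sign on $L$. This is impossible.

By Menger's theorem, some set $Y$ of inner faces containing $g$ is therefore entered by at most two arcs that do not cross $K$. At most two arcs crossing $K$ enter $Y$. The net inflow of $Y$ is three, so its boundary has at most five edges. By Lemma~\ref{basic}, $Y=\{g\}$. Four arcs enter $g$, so $g$ contains two edges of $K$. Since $K$ is induced, $g$ contains two consecutive ones.
\end{proof}

The analysis of a $4$-face in the next proof follows an idea of Borodin~\cite{bor}.

\begin{lemma}\label{tie}
Let $G$ be a piece whose rings are triangles and which has no other triangle. Suppose distinct vertices $x\in K$ and $x'\in L$ have the same color in every coloring. Then $G$ contains a $3,3$-quadrangulation with rings $K$ and $L$.
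\end{lemma}
\begin{proof}
A smallest counterexample $G$ is reduced. Its rings share no edge, as otherwise $K\cup L$ would do. It has an inner $4$-face, as otherwise $G+xx'$ is colorable by (E1) and Theorem~\ref{sparse}.

Call a diagonal of a $4$-face \emph{clean} if no path of length at most three, internally disjoint from the face, joins its ends. Collapsing a clean diagonal creates no triangle. So by minimality and Lemma~\ref{collapse}(b), only $xx'$ can be clean. But if $xx'$ is a diagonal, then $G+xx'$ is planar and contains a $4$-critical graph $W$. By Theorem~\ref{fourtri}, the triangles of $W$ are $K$, $L$, and two containing $xx'$. By (W2), $W-xx'$ is the required quadrangulation. Hence no diagonal is clean.

Take a $4$-face $w_1w_2w_3w_4$. The paths for its two diagonals meet in a vertex $p$, and by symmetry $K=pw_1w_2$. No two triangles share an edge, so the paths are $w_1pbw_3$ and $w_2paw_4$. If $aw_3$ or $bw_4$ is an edge, then $G$ contains a prism with triangles $K,L$, and we are done. So neither is an edge, and $a\ne b$.

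The hole of $L$ lies in one of the regions bounded by $A=pw_1w_4a$, $B=pw_2w_3b$ and $paw_4w_3b$, and the other two regions are faces. It is not in the first or second, since then $b$ or $a$ would be a vertex of degree two off the rings. So $A$ and $B$ bound faces, and $w_1,w_2$ have degree three. Any path from $w_1$ to $a$ internally disjoint from $A$ starts with $w_1w_2w_3$. Thus the diagonal $w_1a$ of $A$ is clean, a contradiction.
\end{proof}

\begin{corollary}\label{shift}
Let $G$ be a piece whose rings are disjoint triangles and which has no other triangle. Then each coloring of $K$ is realizable with two distinct colorings of $L$ of the same sign.
\end{corollary}
\begin{proof}
Assume $G$ is reduced, and that the claim fails for a coloring of $K$, hence for all. Such a coloring is realizable with just one coloring of $L$, or with two that differ by a transposition. In both cases some vertex of $L$ has a fixed color. By Lemma~\ref{tie}, $G$ is a $3,3$-quadrangulation.

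Take a coloring, and direct each edge so that $\delta=1$ on it. Every cycle has $\delta\in\{0,\pm3\}$, so the only directed cycles are $K$ and $L$. Thus from one of the rings, no directed path leads to the other. Add $1$ to the colors of all vertices reachable from that ring. This gives a coloring in which one ring is shifted and the other is not, a contradiction.
\end{proof}

\section{Graphs with rings of length four}\label{s-four}

Under permutations of the colors, the $18$ colorings of a $4$-cycle $u_1u_2u_3u_4$ form three orbits of size six, called \emph{types}. One is \emph{bichromatic}. In the two \emph{diagonal} types, $u_1,u_3$ or $u_2,u_4$, respectively, have different colors. A pair of types is realizable if some pair of colorings of these types is.

A piece with rings of length four is \emph{complete} if all nine pairs of types are realizable. If it contains a triangle, then it is complete: extend a coloring of each ring up to the triangle, and permute the colors on one side.

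\begin{lemma}\label{bichrom}
Let $G$ be a triangle-free piece, and let $\Sigma$ be a set of types on $L$ with at most one diagonal type. If each diagonal type on $K$ is realizable with a type in $\Sigma$, then so is the bichromatic type.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample, with $K=u_1u_2u_3u_4$. It is reduced. Call a coloring \emph{admissible} if its type on $L$ is in $\Sigma$.

\emph{Step 1: degenerate cases.} Suppose $G$ has a $2$-coloring. This coloring is not admissible, so $\Sigma$ is a single type, in which two opposite vertices $v,v'$ of $L$ differ. Giving $v$ or $v'$ the third color makes the coloring admissible, so both lie on $K$. But then one diagonal type on $K$ has no admissible coloring. Hence $G$ is not bipartite.

If the rings shared two vertices, the inner faces of $K\cup L$ would have length four or six, and $G$ would be bipartite by Lemma~\ref{basic}. So they share at most one. No vertex of $K$ has degree two, since recoloring it in a suitable admissible coloring would make $K$ bichromatic.

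Suppose $M$ is a short cycle other than $K$ and $L$. Let $\Sigma'$ be the set of types on $M$ of admissible colorings of the part between $M$ and $L$. By minimality, $\Sigma'$ contains all types or at most one diagonal type. In the first case every coloring of $K$ has an admissible extension. In the second, the part between $K$ and $M$ is a smaller counterexample. So the rings are the only short cycles.

\emph{Step 2: there is an inner $4$-face.} Suppose not. Identify $u_1$ with $u_3$ and $u_2$ with $u_4$, keep one edge of $K$, and contract $L$ according to a coloring with type in $\Sigma$. By Theorem~\ref{sparse}, some non-empty set now has potential at most two. Let $R$ be its preimage.

The operation on $K$ lowers the potential by $0$, $5$ or $1$, according as $R$ contains zero, two or four vertices of $K$. By (E2), it contains two, say $u_2$ and $u_4$. Since $\rho(R)\ge\rho(R\cup K)+2\ge10$, we must have $L\subseteq R$ and equality throughout. So $u_1$ has degree two in $G[R\cup K]$, whose inner faces are $5$-faces and hence faces of $G$. This contradicts Step~1.

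\emph{Step 3: the two collapses.} Let $f$ be an inner $4$-face. Both diagonals are free, as otherwise there would be two short cycles sharing three vertices. Let $G_1,G_2$ be the two collapses. They are not complete, so they are triangle-free. By minimality, the admissible colorings of each miss a diagonal type on $K$. Every coloring of $G$ comes from $G_1$ or $G_2$, so they miss different types. We may thus assume that $u_2,u_4$ differ in all admissible colorings of $G_1$, and $u_1,u_3$ in all those of $G_2$.

An \emph{arch over $u_i$} is a contractible $5$-cycle containing $u_{i-1}u_iu_{i+1}$. We claim that $G_1$ has arches over $u_1$ and $u_3$. The vertices $u_2,u_4$ do not both lie on $L$ in $G_1$, as otherwise Lemma~\ref{collapse}(b), applied to $K\cup L$, makes $G$ bipartite. Identify them through the hole of $K$. The result has no admissible coloring, and each of its triangles comes from an arch over $u_1$ or $u_3$. If all came from arches over the same vertex, they would all separate that vertex from the hole of $L$, contrary to Theorem~\ref{aks}. This proves the claim. Likewise, $G_2$ has arches over $u_2$ and $u_4$.

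Choose these four arches, and let $X_i$ be the set of faces inside the arch over $u_i$. In a triangle-free graph, two paths of length three with the same ends cannot cross. Hence $X_1\cap X_3=X_2\cap X_4=\emptyset$. No $X_i$ is a single face, since $u_i$ has degree at least three in $G$. By Lemma~\ref{collapse}(a), each arch encloses exactly one seam. So the boundary of $X_i$ in $G$ has two edges of $K$, two edges of $f$, and three other edges.

\emph{Step 4: counting.} Divide the faces of $G$, except $f$ and the hole of $K$, into nine classes. These are the four sets $Y_i=X_i\cap X_{i+1}$, the four sets $Z_i$ of faces lying in $X_i$ only, and the rest $O$, which includes the hole of $L$. Each of the eight edges of $K$ and $f$ borders some $Y_i$, and no $Y_i$ is empty. Write $d(X)$ for the number of boundary edges of a set $X$ of faces.

An edge between two classes is on the boundary of some $X_i$. It is on the boundary of at least two of them if both classes, or neither, are among the $Z_i$. Counting the three other edges of each $X_i$ gives
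\[\sum_i d(Z_i)\le12\qquad\text{and}\qquad d(O)+\sum_i d(Y_i)\le12+8.\]
Boundaries are unions of cycles, so $d(O)\ge4$ and $d(Y_i)\ge4$. Therefore $d(Y_i)=4$ for all $i$. Since $d(X_i)=7$, each $d(Z_i)$ is odd, and so at least five. This contradicts the first inequality.
\end{proof}

We can now describe the pieces that are not complete. A more exact form of the second assertion below is in~\cite{dl1}.

\begin{lemma}\label{incomplete}
Let $G$ be a reduced triangle-free piece with disjoint rings that is not complete. Then $G$ is a patched Thomas-Walls graph framed on its interface pairs. If the rings are at distance at least nine and $(\alpha,\beta)$ is realizable, then so is $(\alpha,\pi\beta)$ for every permutation $\pi$ of the colors.
\end{lemma}
\begin{proof}
If all four pairs of diagonal types were realizable, then Lemma~\ref{bichrom}, applied to one ring and then the other, would make $G$ complete. So we can draw diagonals $e,e'$ in the two holes so that $G+e+e'$ contains a $4$-critical graph $W$. Every triangle of $W$ contains $e$ or $e'$. By Theorem~\ref{fourtri}, both are diamond edges, and by (W1), $W-e-e'$ is a patched Thomas-Walls graph with interface pairs $e,e'$.

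The two halves of each hole lie in the two triangular faces of $W$ at its diagonal. So adding $K\cup L$ to $W-e-e'$ is a framing. The inner faces of the framed graph have length at most five, so it equals $G$ by Lemma~\ref{basic}.

Suppose $G$ comes from $T'_n$ and the distance is at least nine. The path $p_0\ldots p_n$ joins the rings, so $n\ge9$. By Theorem~\ref{disk}, a patch permits the same colorings of $x,y,z$ as the vertex it replaces. We may therefore assume that no vertex other than $b_1$ and $a_n$ is patched.

Let $\varphi$ be a coloring. Call $i\in\{2,\dots,7\}$ \emph{loose} if $\varphi(p_i)\in\{\varphi(b_i),\varphi(a_{i+1})\}$. For loose $i$, we may apply the transposition $\tau_i$ fixing $\varphi(p_i)$ to $Q_{i+1}$ and everything beyond it.

If $i\ge3$ and $\varphi(b_i)\ne\varphi(p_i)$, then $\varphi(a_i)=\varphi(p_{i-1})$. So $i-1$ is loose and $\varphi(b_{i-1})\ne\varphi(p_{i-1})$, and inductively all smaller indices are loose. Hence at most one index is not loose, and some $i,i+1,i+2$ are all loose. Recoloring at any subset of these indices, largest first, applies the corresponding subproduct of $\tau_i\tau_{i+1}\tau_{i+2}$ to $L$. Since $\tau_i\ne\tau_{i+1}\ne\tau_{i+2}$, all six permutations occur.
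\end{proof}

For complete pieces, we need to know that no information passes rigidly from one ring to the other. Such information will turn out to be linear.

Call a path \emph{small} if it has at most three vertices. Call a $\Z$-valued function $g$ of colorings \emph{regular} if $g(-\varphi)=-g(\varphi)$ and $g(\varphi+1)-g(\varphi)$ is a constant $\kappa$. On colorings of a path $abc$, a regular function is linear. Indeed, $g(\varphi)-\kappa\varphi(b)$ is an odd function of $(\varphi(a)-\varphi(b),\varphi(c)-\varphi(b))\in\{\pm1\}^2$, and every such function is linear.

Recall also that in a triangle-free plane graph, the ends of some diagonal of any $4$-face can be identified without creating a triangle. Otherwise, two paths of length three would cross and give a triangle.

\begin{lemma}\label{linear}
Let $S,T$ be small paths in a triangle-free plane graph $F$, and let $c:V(F)\to\Z$ vanish outside $S\cup T$. If $\sum_v c(v)\varphi(v)=0$ for every coloring $\varphi$ of $F$, then $c=0$.
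\end{lemma}
\begin{proof}
Take a counterexample with fewest vertices. Suppose $F$ has a $4$-cycle $M$, and let $F_1,F_2$ be the subgraphs drawn in its two closed sides. By Theorem~\ref{aks}, every coloring of $M$ extends to both. Let $F'$ be a triangle-free plane graph obtained from $F_1$ by identifying two opposite vertices of $M$. This turns $M$ into a small path $M'$.

Suppose $c$ vanishes on $F_2-M$. Then it induces a relation on $F'$, again supported on two small paths. By minimality, this relation is zero. So the original one says that the two identified vertices always have the same color, which is false. By symmetry, $c$ vanishes on neither $F_1-M$ nor $F_2-M$.

The sum of $c(v)\varphi(v)$ over $F_1-M$ depends only on the coloring of $M$, because the coloring of $F_2$ can be kept fixed. It is a regular function of that coloring, and hence linear on colorings of $M'$. So $F'$ satisfies a non-zero relation, supported on $M'$ and the vertices of $S\cup T$ in $F_1-M$.

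If we can number the sides so that $F_1-M$ misses $S$ or $T$, this support is covered by two small paths. Otherwise both $S$ and $T$ cross $M$. Then the support lies in $M'$ with at most two pendant edges, and such a graph is also covered by two small paths. Both cases contradict minimality.

Hence $F$ has girth at least five, and every set of at least four vertices has potential at least ten. For a small path $P$ and a vertex set $R$, it follows that
\begin{equation}\label{closed}
\rho(R)>\rho(R\cap P)\quad\text{unless }R\subseteq P.
\end{equation}
Indeed, if $R\cap P$ consists of the ends of $P=abc$, then $\rho(R)>\rho(R\cup\{b\})\ge10$. In the other cases $\rho(R\cap P)$ is $0$, $5$, $7$ or $9$, less than the potential of any larger set.

We may assume that $c(v_0)\neq0$ for some $v_0\in S\setminus T$, by exchanging the paths or making $T$ empty. Take eight copies $H_1,\dots,H_8$ of $F$. Glue $H_i$ to $H_{i+1}$ along $T$ for odd $i$ and along $S$ for even $i$, and call the common path $P_i$. Let $P_0$ and $P_8$ be the copies of $S$ in $H_1$ and $H_8$, and put $U=P_0\cup P_8$. The set $I=S\cap T$ is common to all copies.

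In any coloring of the glued graph, the sum of $c(v)\varphi(v)$ over $S\setminus T$ is the same in all copies. Give $P_0$ and $P_8$ the same $2$-coloring, and then give the third color to the copy of $v_0$ in $P_8$. This coloring of $U$ does not extend.

On the other hand, every vertex set $R$ of the glued graph satisfies
\[\rho(R)=\rho(R\cap P_0)+\sum_{i=1}^8\bigl(\rho(R\cap H_i)-\rho(R\cap P_{i-1})\bigr).\]
All terms are non-negative by \eqref{closed}, and $\rho(R)\ge5$ if $R\ne\emptyset$. Let $R\supseteq U$. If all eight terms of the sum are positive, then $\rho(R)\ge\rho(S)+8\ge\rho(U)-1$. Otherwise $R\cap H_i\subseteq P_{i-1}$ for some $i$, so $R\cap P_i=I$. Applying the same formula from each end up to $P_i$ gives $\rho(R)\ge2\rho(S)-\rho(I)=\rho(U)$.

Thus all non-empty sets have potential at least three after $U$ is contracted. By Theorem~\ref{sparse}, the coloring of $U$ extends, a contradiction.
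\end{proof}

\begin{corollary}\label{grow}
Let $G$ be a complete triangle-free piece with disjoint rings. Let $\Phi$ be a set of colorings of $K$ with $0<|\Phi|<18$, and let $\Psi$ be the set of colorings of $L$ realizable with a member of $\Phi$. Then $|\Psi|>|\Phi|$.
\end{corollary}
\begin{proof}
View the realizable pairs as a bipartite graph $B$, on which the group $S_3$ of color permutations acts. Each orbit of edges is a perfect matching between a type on $K$ and a type on $L$, and all nine pairs of types occur. So $\Psi$ has at least as many members in any type as $\Phi$ has in any type. If $|\Psi|\le|\Phi|$, these six numbers are equal, and no edge of $B$ leaves $\Phi\cup\Psi$. Hence $B$ is disconnected.

By completeness, $S_3$ acts transitively on the components of $B$. The stabilizer of a component is a proper subgroup, so it fixes a color or consists of even permutations. Accordingly, there is a non-zero map $g$ from the components to $\Z$ with $g(\pi C)=\pi(g(C))$ for all $\pi,C$, or with $g(\pi C)=\operatorname{sgn}(\pi)g(C)$ for all $\pi,C$. In either case $g$ is regular on the colorings of each ring, and it does not vanish identically on any type. Moreover, $g(\varphi|_K)=g(\varphi|_L)$ for all colorings $\varphi$ of $G$.

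Identify two opposite vertices of $K$, and then of $L$, without creating a triangle. The last equality becomes a non-zero linear relation on two disjoint small paths, contrary to Lemma~\ref{linear}.
\end{proof}

\section{Critical graphs with distant rings}\label{s-far}

The last quoted result is the cylinder case of the bound of Dvo\v{r}\'ak, Kr\'al' and Thomas.

\begin{theorem}[\cite{dkt}]\label{faces}
There is an integer $b$ such that every critical piece whose only short cycles are its rings satisfies $\sum_f(|f|-4)\le b$, where the sum is over the inner faces.
\end{theorem}

In the next proof we prescribe the value of $\delta$ around every face and then look for a coloring with these values, as in the flow method of~\cite{dl8}.

\begin{lemma}\label{long}
There is a constant $d_0$ with the following property. Let $G$ be a critical piece, and let $P$ be its part between two short cycles $M,M'$ at distance at least $d_0$. If $P$ has no other short cycle, then $G$ is a near $3,3$-quadrangulation.
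\end{lemma}
\begin{proof}
Put $m=5b+9$, $N=3m+3$ and $d_0=(b+3)(N+b+4)$. Let $M$ be the cycle on the side of $K$. Theorem~\ref{faces} applies to $P$.

For $j=i(N+b+4)$ with $1\le i\le b+2$, take the union of the faces of $P$ incident with a vertex at distance less than $j$ from $M$. Its boundary contains a non-contractible cycle whose vertices have distance between $j$ and $j+b+4$ from $M$. These cycles bound $b+1$ consecutive annuli, and one of them, $A$, contains only $4$-faces. Let $Z$ and $Z'$ be its boundary cycles, with $Z$ on the side of $K$. They are at distance at least $N$. Let $G_1$ be the part of $G$ between $K$ and $Z'$, and $G_2$ the part between $Z$ and $L$.

\medskip
\emph{Claim. Let $\varphi_1,\varphi_2$ be colorings of $G_1,G_2$ whose edge functions satisfy $\delta_1(Z)=\delta_2(Z)$. Then some coloring of $G$ agrees with $\varphi_1$ on $K$ and with $\varphi_2$ on $L$.}

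\medskip
The function $\delta_1-\delta_2$ vanishes on all closed walks in $A$. So on $A$ it has the form $uv\mapsto g(v)-g(u)$, where $g$ takes even integer values and $g\equiv\varphi_1-\varphi_2\pmod 3$. Set $g=0$ outside $A$. On $G_1$, put $\theta=\delta_1$ and $\varphi=\varphi_1$. On $G_2$, put $\theta(uv)=\delta_2(uv)+g(v)-g(u)$ and $\varphi=\varphi_2+g$. The definitions agree on $A$. Each $\theta(uv)$ is an odd integer congruent to $\varphi(v)-\varphi(u)$ modulo three.

In $P$, shrink $M$ and $M'$ to vertices $r$ and $r'$, and give each directed edge the even weight $1-\theta(uv)$. An edge traversed back and forth counts as a cycle, of weight two. Any other cycle $C$ becomes a cycle of $P$ after adding at most four edges of $M\cup M'$. Summing $\theta$ over the faces on one side gives $|\theta(C)|\le5b+7$. Therefore every cycle of weight at most two has length at most $m$.

Such a cycle cannot meet both $Z$ and $Z'$, so $\theta(C)$ equals $\delta_1(C)$ or $\delta_2(C)$. Hence no cycle has negative weight. Cycles in $A$ have weight at least two, since they have $|\theta|\le3$ and are not triangles.

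Suppose a closed walk through $r$ and $r'$ has weight at most two. It splits into cycles of weight at most two, hence of length at most $m$. The walk visits vertices of $A$ at distances $m+1$ and $2m+2$ from $Z$. These lie on two different cycles of the decomposition, both contained in $A$, so the weight is at least four. This contradiction shows that the weighted distance $\lambda$ satisfies $\lambda(r,r')+\lambda(r',r)\ge4$.

Both distances are even, so there is a multiple $s$ of six with $-\lambda(r',r)\le s\le\lambda(r,r')$. Put
\[h(v)=\min\{\lambda(r,v),\ s+\lambda(r',v)\}.\]
Then $h$ is even, $h=0$ on $M$, and $h=s$ on $M'$. For each edge of $P$, the odd integer $\theta(uv)+h(v)-h(u)$ is at most one in both directions, so it is $\pm1$. Thus $\varphi+h$ is a coloring of $P$. It agrees with $\varphi_1$ on $M$ and with $\varphi_2$ on $M'$, which proves the claim.

\medskip
Attach a cap to $G_1$ along $Z'$ as follows. Add a copy of $Z'$, joined to it by a matching. Cut $4$-faces off the copy by chords until a cycle of length three or four remains, and make this cycle the new ring. The result is a piece, and in each of its colorings $\delta$ has the same value on $Z$ as on the new ring. Cap $G_2$ along $Z$ in the same way.

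Let $\psi$ be a coloring of $K\cup L$ that does not extend to $G$. Its restrictions extend to the two capped pieces, and by the claim, such extensions never have the same value of $\delta(Z)$. So the new rings are triangles and their signs are forced. By Lemma~\ref{sign}, both capped pieces contain near $3,3$-quadrangulations with the same rings.

An inner face of these subgraphs whose boundary contains a new vertex lies within $A$ and the cap. Their other inner faces are faces of $G$ by Lemma~\ref{basic}. So each ring of $G$ of length four has two consecutive edges on a $5$-face, and all other inner faces of $G$ have length four. That is, $G$ is a near $3,3$-quadrangulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $D=153(d_0+11)$. Let $G$ be as in the theorem, with rings $K$ and $L$, and let $\psi$ be a coloring of the rings that does not extend.

Suppose first that $G$ has at least five triangles. They are disjoint by tameness, so we can take five consecutive ones $\Delta_1,\dots,\Delta_5$, ordered from $K$ to $L$. Extend $\psi|_K$ up to $\Delta_1$. By Corollary~\ref{shift}, we can continue to two colorings $\alpha,\alpha+1$ of $\Delta_2$, and from $\alpha$ to two colorings $\gamma,\gamma+1$ of $\Delta_3$. From $\alpha+1$ we then reach $\gamma+2$. So $\psi|_K$ reaches all colorings of $\Delta_3$ of one sign. The same holds for $\psi|_L$.

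No coloring of $\Delta_3$ is reached from both sides, so each side reaches only one sign. By Lemmas~\ref{sign} and~\ref{basic}, both parts of $G$ cut off by $\Delta_3$ are near $3,3$-quadrangulations, and hence so is $G$.

Now suppose $G$ has at most four triangles. Take a maximal sequence of non-crossing short cycles from $K$ to $L$. By Lemma~\ref{long}, we may assume that consecutive ones are at distance less than $d_0$. The distance from $K$ then grows by at most $d_0+1$ at each step. So we can select $154$ of the cycles, with distances from $K$ increasing by at least $11$ each time. They bound $153$ reduced pieces, each with rings at distance at least nine. At most eight of these pieces contain a triangle, so some $17$ consecutive ones are triangle-free.

If all $17$ were complete, then by Corollary~\ref{grow} any coloring of their first ring would reach all $18$ colorings of their last ring, and $\psi$ would extend. So one of them is not complete. By the second part of Lemma~\ref{incomplete}, the realizable pairs of that piece, and therefore of $G$, are closed under permuting the colors on the second ring alone.

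If $G$ had a triangle, we could extend $\psi$ from each ring up to it and permute the colors on the side of $L$ to match. By the closure just proved, $\psi$ would extend. So $G$ is triangle-free, and for the same reason it is not complete. By Lemma~\ref{incomplete}, $G$ is a patched Thomas-Walls graph framed on its interface pairs.
\end{proof}

\end{document}
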